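# The Radon–Nikodym property of Wasserstein spaces: exact range, and the time sets on which martingales lift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertucci proved that $\mathcal P_p(\mathbb R^d)$ has a Radon–Nikodym property in its vertical geometry and, for $p>1$, in its horizontal geometry. We determine the exact range of both properties. The vertical one holds over every complete metric space, for every $p\geq1$, and extends to unbounded sets. Over a Banach space $E$, the horizontal one holds if and only if $p>1$ and $E$ has the Radon–Nikodym property. In that case a single convex function dents a set in both geometries at once. We also find the time sets on which every horizontal martingale is the law of an $L^p$-valued martingale. They are the well-ordered sets if $d\ge2$, and the sets containing no order copy of $\mathbb Q$ if $d=1$. In particular, lifting fails in continuous time. On every time set, horizontal martingales are exactly the conditional laws of $\mathbb R^d$-valued martingales.

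## Introduction

### General introduction

Two probability measures can be interpolated by mixing them, or by moving mass along a coupling. Bertucci [3] calls the resulting geometries vertical and horizontal, and establishes three results.

- Every non-empty closed bounded convex subset of $\mathcal P_2(\mathbb R^d)$ has a vertical denting point [3, Theorem 1.1]. Extensions to other exponents and to smooth base spaces are indicated there.
- For $p>1$, every non-empty closed bounded coupling convex subset of $\mathcal P_p(\mathbb R^d)$ has a horizontal denting point [3, Theorem 8.1]. This rests on a variational principle of Bertucci and Lions [4], whose perturbations are neither linear nor smooth.
- For $p>1$, horizontal martingales indexed by $\mathbb N$ are laws of $L^p$-valued martingales [3, Theorem 9.5].

We give the optimal form of each of these statements.

### Main results

The notation is fixed in the Preliminaries. The space $X_p$ consists of the functions whose local Lipschitz constant grows at most like $|x|^{p-1}$.

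**Theorem A.** *Let $\mathcal O$ be a complete metric space and $p\in[1,\infty)$. Let $\mathscr C\subset\mathcal P_p(\mathcal O)$ be closed, and let $f:\mathscr C\to\mathbb R\cup\{+\infty\}$ be proper, lsc and bounded from below. There exist $\phi\in X_p$ of arbitrarily small norm such that $f-\langle\phi,\cdot\rangle$ has a strongly exposed minimum on $\mathscr C$. If $\mathscr C$ is bounded, these $\phi$ form a dense $G_\delta$ subset of $X_p$.*

*In particular, every non-empty closed $\mathscr C$ contains a point $\bar\mu$ such that $\bar\mu\notin\overline{co}(\mathscr C\setminus B(\bar\mu,\epsilon))$ for all $\epsilon>0$.*

We write $\overline{bco}(A)$ for the smallest closed set containing $A$ which is both convex and coupling convex.

**Theorem B.** *Let $E\neq\{0\}$ be a Banach space and $p\in[1,\infty)$. The following are equivalent.*

1. *$p>1$ and $E$ has the Radon–Nikodym property.*
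2. *For every closed bounded $\mathscr C\subset\mathcal P_p(E)$ and every proper lsc $f$ bounded from below on $\mathscr C$, the function $f-\langle\phi,\cdot\rangle$ has a strongly exposed minimum for a dense $G_\delta$ set of $\phi$ in the cone of convex elements of $X_p$.*
3. *Every non-empty closed bounded $\mathscr C\subset\mathcal P_p(E)$ contains a point $\bar\mu$ such that $\bar\mu\notin\overline{bco}(\mathscr C\setminus B(\bar\mu,\epsilon))$ for all $\epsilon>0$.*
4. *For every non-empty closed bounded coupling convex $\mathscr C\subset\mathcal P_p(E)$ and every $\epsilon>0$, some $\mu\in\mathscr C$ lies outside $\overline{cco}(\mathscr C\setminus B(\mu,\epsilon))$.*

Statement 3 contains the two denting theorems of [3], with the same point serving for both. On $\mathbb R^d$ the function $\phi$ can moreover be taken smooth (Theorem 2.3).

**Theorem C.** *Let $p\in[1,\infty)$ and $\emptyset\ne T\subset\mathbb R$. Every $p$-horizontal martingale in $\mathcal P_p(\mathbb R^d)$ indexed by $T$ lifts to an $\mathbb L^p$-valued martingale if and only if*

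- *$d\geq2$ and $T$ is well-ordered, or*
- *$d=1$ and no subset of $T$ is order-isomorphic to $\mathbb Q$.*

*In all other cases there is a deterministic counterexample supported in a fixed compact set.*

For example, lifting always fails for $T=[0,1]$. For $T=-\mathbb N$ it holds on the line and fails in the plane. Theorem 4.4 gives a representation which is valid for every $T$. We do not characterize the individual martingales that lift when $T$ is an interval.

### Earlier work

The perturbation scheme of Section 2 adapts the proof of Stegall's principle [14] given in [13, Chapter 5]. Quasi-martingales were used to study dentability by Kunen and Rosenthal [12]. Ghoussoub and Maurey [8] link martingale convergence to optimization for the cone of plurisubharmonic functions. Edgar [7] studies martingale convergence in locally convex spaces, a setting which includes probability measures with the weak topology. Lemma 3.1 is a Banach space variant of the quantitative forms of Strassen's theorem [15] found in [9].

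In Section 4, the random rotation of Lemma 4.3 comes from [3], as does the one-step construction for $p>1$, which we reprove. The test functions in (4.1) characterize the convex order [17]. On the line we use Kellerer's monotone kernels [11, 2]. The contrast between $d=1$ and $d\ge2$ parallels the theory of filtrations in negative time, where monotone chains are well behaved [10] and finite fields give counterexamples, as in Tsirelson's construction discussed in [5].

### Organization of the manuscript

Part 1 proves a variational principle for general cones of test functions and deduces Theorem A. In Part 2, Section 3 applies this principle to convex functions and proves Theorem B. Section 4, which is independent of Sections 1–3, proves Theorem C.

## Preliminaries

### Wasserstein spaces

Let $(\mathcal O,\mathsf d)$ be a complete metric space with base point $x_0$, and put $|x|=\mathsf d(x,x_0)$. In a Banach space we take $x_0=0$. All measures are tight, which is automatic if $\mathcal O$ is separable. We set $M_p(\mu)=\int|x|^pd\mu$. The space $\mathcal P_p(\mathcal O)$ of probability measures with $M_p<\infty$ is complete for $W_p$, and $B(\mu,\epsilon)$ denotes its open balls. Splitting a $W_1$-optimal coupling according to whether $|x|\vee|y|\le R$ gives
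$$W_p^p(\mu,\nu)\le(2R)^{p-1}W_1(\mu,\nu)+2^p\int_{|x|>R}|x|^p\,d(\mu+\nu).\tag{0.1}$$

Let $X_p$ be the Banach space of functions $\phi:\mathcal O\to\mathbb R$ with $\phi(x_0)=0$ and
$$\|\phi\|:=\sup_{x\ne y}\frac{|\phi(x)-\phi(y)|}{\mathsf d(x,y)\,(1+|x|\vee|y|)^{p-1}}<\infty .$$
We have $\|\phi\|\le\operatorname{Lip}\phi$ and $|\phi(x)|\le\|\phi\|(1+|x|)^p$. The map $\mu\mapsto\langle\phi,\mu\rangle=\int\phi\,d\mu$ is $W_p$-continuous.

We write $\mathbb L^p=L^p([0,1];\mathbb R^d)$ and $\mathcal L(X)$ for the law of $X$. When $X$ is a random element of $\mathbb L^p$, $\mathcal L(X)$ is the random measure $X(\omega)_\#\mathrm{Leb}$.

### RNP and slices

We use two characterizations of the Radon–Nikodym property (RNP) of a Banach space [6, Chapter V]. The first is that uniformly integrable martingales converge in $L^1$. The second is that for every non-empty closed bounded convex $K$ and every $\epsilon>0$, some $x\in K$ lies outside $\overline{co}(K\setminus B(x,\epsilon))$.

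A minimum is *strongly exposed* if all minimizing sequences converge to it. For $F$ proper and bounded from below on $\mathscr C$, and $\alpha>0$, the *slice* $S(F,\alpha)$ is the set $\{\mu\in\mathscr C:F(\mu)\le\inf F+\alpha\}$. We have
$$|F-F'|\le\alpha/4\ \text{ on }\mathscr C\quad\Longrightarrow\quad S(F',\alpha/2)\subset S(F,\alpha).\tag{0.2}$$
If $\mathscr C$ is closed and $F$ is lsc, then $F$ has a strongly exposed minimum exactly when it has slices of arbitrarily small diameter.

### Two convexities

Convex sets and the hull $co$ refer to mixtures. Over a Banach space, a set $A$ is *coupling convex* if it contains $\mathcal L((1-t)Y+tY')$ whenever $\mathcal L(Y),\mathcal L(Y')\in A$ and $t\in[0,1]$. The associated hull is $cco$. A function $U$ is coupling convex if $Y\mapsto U(\mathcal L(Y))$ is convex. For convex $\phi\in X_p$, the sets $\{\langle\phi,\cdot\rangle\le c\}$ are closed, convex and coupling convex. The convex order is denoted by $\le_c$.

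# Part 1. Vertical geometry

## 1. A geometric property

Let $\Phi\subset X_p$ be a closed convex cone. For $\eta>0$ and a non-empty set $D\subset\mathcal P_p(\mathcal O)$, we write $\mu\preceq_\eta D$ if
$$\langle\psi,\mu\rangle\le\sup_{\nu\in D}\langle\psi,\nu\rangle+\eta\qquad\text{for all 1-Lipschitz }\psi\in\Phi .$$
Given sets $(A_n)_{n\ge0}$ and $\epsilon>0$, put $D_n(\mu)=\{\nu\in A_{n+1}:W_1(\mu,\nu)>\epsilon\}$.

**Definition 1.1.** The cone $\Phi$ is *admissible* if it satisfies the following two conditions.

**(A1)** There are $K\ge1$ and functions $g_R\in\Phi$, $R\geq1$, with $\|g_R\|\le p$, such that $h_R:=|x|^p-g_R$ satisfies
$$\tfrac12|x|^p\mathbf 1_{|x|>KR}\le h_R\le|x|^p\mathbf 1_{|x|>R}.$$

**(A2)** There do not exist $\epsilon>0$, a summable sequence $\eta_n>0$ and non-empty subsets $A_n$ of a fixed bounded set such that $\mu\preceq_{\eta_n}D_n(\mu)$ for all $n$ and all $\mu\in A_n$.

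We shall check (A2) by means of the next lemma.

**Lemma 1.2.** *Let the $A_n$ be non-empty. Suppose that to each $n$ and each $\mu\in A_n$ is attached a pair of random variables $(Y,Y')$ with $\mathcal L(Y)=\mu$ and $\mathcal L(Y')\in co(D_n(\mu))$. Then there is a Markov chain $(\mu_n,Z_n)$, with $\mu_n$ taking finitely many values in $A_n$, such that:*

- *given $\mu_0,\dots,\mu_n$, the pair $(Z_n,Z_{n+1})$ has the law of the pair attached to $(n,\mu_n)$;*
- *there is no random variable $Z$ with $\mathbb E\,\mathsf d(Z_n,Z)\to0$.*

*Proof.* Write $\mathcal L(Y')=\sum_j\lambda_j\nu_j$ with $\nu_j\in D_n(\mu)$. Given $(Y,Y')$, let $N=\nu_j$ with probability $\lambda_j\frac{d\nu_j}{d\mathcal L(Y')}(Y')$. Then $Y'$ has conditional law $N$ given $N$.

Fix $\mu_0\in A_0$ and let $Z_0$ have law $\mu_0$. Given the past, draw $(\mu_{n+1},Z_{n+1})$ from the law of $(N,Y')$ given $Y=Z_n$, for the pair attached to $(n,\mu_n)$. Only countably many measures occur, so the chain lives in a Polish space. By induction, $Z_n$ has conditional law $\mu_n$ given $\mu_0,\dots,\mu_n$. This proves the first point.

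Suppose that $\mathbb E\,\mathsf d(Z_n,Z)\to0$. Take $Z'$ with finitely many values and $\mathbb E\,\mathsf d(Z,Z')\le\epsilon/4$. Let $\mu'_n$ be the law of $Z'$ given $\mu_0,\dots,\mu_n$. Then $\limsup\mathbb EW_1(\mu_n,\mu_n')\le\epsilon/4$. The sequence $(\mu_n')$ is a martingale in a finite-dimensional simplex, so it converges. Hence $\limsup\mathbb EW_1(\mu_n,\mu_{n+1})\le\epsilon/2$. This contradicts $\mu_{n+1}\in D_n(\mu_n)$. ∎

**Proposition 1.3.** *The cone $\Phi=X_p$ is admissible.*

*Proof.* Condition (A1) holds with $g_R=(|x|\wedge R)^p$ and $K=2$.

Equip the span of the differences of elements of $\mathcal P_1(\mathcal O)$ with the Kantorovich–Rubinstein norm. A linear form $\ell$ of norm at most one is integration against the 1-Lipschitz function $x\mapsto\ell(\delta_x-\delta_{x_0})$, because finitely supported measures are dense. By the Hahn–Banach theorem, $\mu\preceq_\eta D$ therefore implies that the $W_1$-distance from $\mu$ to $co(D)$ is at most $\eta$.

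If (A2) failed, we could thus apply Lemma 1.2 with pairs satisfying $\mathbb E\,\mathsf d(Y,Y')\le2\eta_n$. We would get $\sum_n\mathbb E\,\mathsf d(Z_n,Z_{n+1})<\infty$. As $\mathcal O$ is complete, $(Z_n)$ would converge in mean, a contradiction. ∎

## 2. Perturbed optimization

We first control the tails of the measures in a slice.

**Lemma 2.1.** *Let $F$ be proper and bounded from below on $\mathscr C$, and let $\lambda,\epsilon>0$. Let $h_R\ge0$ be functions with $\langle h_R,\mu\rangle\to0$ as $R\to\infty$, for each $\mu\in\mathscr C$. Then there are $R\geq1$ and $\alpha>0$ such that $\langle h_R,\cdot\rangle\le\epsilon$ on $S(F+\lambda\langle h_R,\cdot\rangle,\alpha)$.*

*Proof.* Put $\alpha=\lambda\epsilon/3$. Choose $\mu_0\in S(F,\alpha)$, and then $R$ with $\lambda\langle h_R,\mu_0\rangle\le\alpha$. Every $\mu$ in the stated slice satisfies
$$F(\mu)+\lambda\langle h_R,\mu\rangle\le F(\mu_0)+2\alpha\le F(\mu)+3\alpha.\qquad∎$$

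**Theorem 2.2.** *Let $\Phi$ be admissible, $\mathscr C$ closed and bounded, and $f$ proper, lsc and bounded from below. The $\phi\in\Phi$ for which $f-\langle\phi,\cdot\rangle$ has a strongly exposed minimum form a dense $G_\delta$ subset of $\Phi$.*

*Proof.* **Step 1.** Let $F$ be proper and bounded from below, and let $\epsilon,\delta>0$. We claim that there is a $\delta$-Lipschitz $\phi\in\Phi$ such that $F-\langle\phi,\cdot\rangle$ has a slice of $W_1$-diameter at most $2\epsilon$.

Suppose not, and set
$$A_n=\bigcup\big\{S(F-\langle\phi,\cdot\rangle,4^{-n}):\ \phi\in\Phi,\ \operatorname{Lip}\phi\le\delta(1-2^{-n})\big\}.$$
Let $\mu\in A_n$, with associated function $\phi$, and let $\psi\in\Phi$ be 1-Lipschitz. Put $\phi'=\phi+\delta2^{-n-1}\psi$. The slice $S(F-\langle\phi',\cdot\rangle,4^{-n-1})$ is contained in $A_{n+1}$ and has $W_1$-diameter larger than $2\epsilon$. It therefore contains some $\nu\in D_n(\mu)$. Adding the inequalities
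$$F(\mu)-\langle\phi,\mu\rangle\le F(\nu)-\langle\phi,\nu\rangle+4^{-n},\qquad F(\nu)-\langle\phi',\nu\rangle\le F(\mu)-\langle\phi',\mu\rangle+4^{-n-1}$$
gives $\langle\psi,\mu\rangle\le\langle\psi,\nu\rangle+3\cdot2^{-n}/\delta$. This contradicts (A2).

**Step 2.** Let $U_k$ be the set of $\phi\in\Phi$ for which $f-\langle\phi,\cdot\rangle$ has a slice of $W_p$-diameter at most $1/k$. It is open by (0.2). By Baire's theorem, it suffices to show that it is dense.

Fix $\phi_0\in\Phi$ and $\lambda,\epsilon>0$. Apply Lemma 2.1 to $f-\langle\phi_0,\cdot\rangle-\lambda M_p$, with the functions $h_R$ of (A1). This gives $R$ and $\alpha$ such that, with $F=f-\langle\phi_0+\lambda g_R,\cdot\rangle$,
$$\int_{|x|>KR}|x|^pd\mu\le2\epsilon\qquad\text{for all }\mu\in S(F,\alpha).$$
By Step 1, there is $\phi\in\Phi$ with $\|\phi\|\le\lambda$ and $|\langle\phi,\cdot\rangle|\le\alpha/4$ on $\mathscr C$, such that $F-\langle\phi,\cdot\rangle$ has a slice of $W_1$-diameter at most $\epsilon(2KR)^{1-p}$. By (0.2), we may take this slice inside $S(F,\alpha)$. Then (0.1) shows that $W_p^p\le(1+2^{p+2})\epsilon$ on it.

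For small $\epsilon$, the function $\phi_0+\lambda g_R+\phi$ thus belongs to $U_k$. Its distance to $\phi_0$ is at most $(p+1)\lambda$. ∎

*Proof of Theorem A.* For bounded $\mathscr C$, combine Proposition 1.3 and Theorem 2.2.

In general, let $\lambda>0$. If $\|\psi\|\le2^{-p}\lambda$, then $|\langle\psi,\cdot\rangle|\le\frac\lambda2(1+M_p)$. Hence the minimizing sequences of all the functions $f+\lambda M_p-\langle\psi,\cdot\rangle$ eventually lie in one closed ball. Apply the bounded case to $f+\lambda M_p$ on the intersection of $\mathscr C$ with this ball, and take $\phi=\psi-\lambda|x|^p$. Its norm is at most $(p+1)\lambda$.

Finally, take $f=0$ and let $\bar\mu$ be the exposed point. For each $\epsilon>0$ there is $\alpha>0$ such that
$$\mathscr C\setminus B(\bar\mu,\epsilon)\subset\{\langle\phi,\cdot\rangle\le\langle\phi,\bar\mu\rangle-\alpha\}.\tag{2.1}$$
The right-hand side is closed and convex. ∎

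Completeness cannot be dropped. On $\mathcal O=(0,1)$, no small perturbation of $f(\mu)=\int x\,d\mu$ attains its infimum.

On $\mathbb R^d$, all derivatives of the perturbation can be controlled at once. Let $\mathcal S^p$ be the Fréchet space of smooth functions with seminorms $\sup_x(1+|x|)^{k-p}|D^k\phi(x)|$, $k\ge0$.

**Theorem 2.3.** *Let $\mathscr C\subset\mathcal P_p(\mathbb R^d)$ be closed and bounded, and let $f$ be as in Theorem 2.2. Then $f-\langle\phi,\cdot\rangle$ has a strongly exposed minimum for all $\phi$ in a dense $G_\delta$ subset of $\mathcal S^p$. If $p>1$, this subset contains strictly convex functions arbitrarily close to $0$.*

*Proof.* Let $\rho=(1+|x|^2)^{p/2}$ and $h_R=\rho\,\chi(\cdot/R)$. Here $\chi$ is smooth, takes values in $[0,1]$, vanishes on $\{|x|\le1\}$ and equals $1$ on $\{|x|\ge2\}$. The family $(h_R)_{R\ge1}$ is bounded in $\mathcal S^p$. By Lemma 2.1 and (0.2), for each $k$ the following condition on $\phi$ is open and dense: for some $R$, we have $\langle h_R,\cdot\rangle\le1/k$ on a slice of $f-\langle\phi,\cdot\rangle$.

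For $g\in C_c^\infty$, the condition that $\langle g,\cdot\rangle$ oscillates by at most $1/k$ on some slice is open too. To see that it is dense, consider the concave function $v(t)=\inf(f-\langle\phi+tg,\cdot\rangle)$. For any $r>0$, the oscillation of $\langle g,\cdot\rangle$ on $S(f-\langle\phi+tg,\cdot\rangle,\alpha)$ is at most
$$\big(2v(t)-v(t+r)-v(t-r)+2\alpha\big)/r .$$
This can be made arbitrarily small at each point $t$ where $v$ is differentiable.

Intersect these conditions over all $k$ and over a countable family of $g$ dense in $C_0(\mathbb R^d)$. For $\phi$ in the intersection, every minimizing sequence has uniformly integrable $p$-th moments and at most one weak limit point. It therefore converges in $W_p$.

Finally, $D^2\rho\ge p\min(1,p-1)(1+|x|^2)^{p/2-1}\mathrm{Id}$. If $p>1$, each $\lambda\rho$ with $\lambda>0$ thus has a neighbourhood made of strictly convex functions. ∎

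# Part 2. Horizontal geometry

## 3. Perturbations by convex functions

In this section $\mathcal O=E$ is a Banach space and $\Phi$ is the cone of convex elements of $X_p$. We need an approximate form of Strassen's theorem.

**Lemma 3.1.** *Let $p>1$, let $D\subset\mathcal P_p(E)$ be bounded, and assume $\mu\preceq_\eta D$. There is a pair $(Y,Y')$ with $\mathcal L(Y)=\mu$, $\mathcal L(Y')\in co(D)$ and $\mathbb E\big|\mathbb E[Y'|Y]-Y\big|\le2\eta$.*

*Proof.* Choose $\tilde\mu=\sum_{i\le N}a_i\delta_{x_i}$, with distinct $x_i$, such that $W_1(\mu,\tilde\mu)\le\eta/4$. Then $\tilde\mu\preceq_{5\eta/4}D$. Let $C=\sup_DM_p^{1/p}$, and take $L$ so large that $2C(\eta/L)^{1-1/p}\le\eta/4$.

Equip $(\mathbb R\times E)^N$ with the norm $\sum_i(L|b_i|+|m_i|)$. Let $\mathcal M$ be the set of vectors
$$\big(\mathbb P(I=i),\ \mathbb E[Y'\mathbf 1_{I=i}]\big)_{i\le N},$$
where $I\in\{1,\dots,N\}$ and $\mathcal L(Y')\in co(D)$. Mixing the laws of $(I,Y')$ shows that $\mathcal M$ is convex.

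Let $(c_i,\xi_i)_i$ be a linear form of norm at most one. Then $\psi=\max_i(c_i+\xi_i)$ is convex and 1-Lipschitz. Taking for $I$ an index that attains the maximum at $Y'$, we see that the supremum of the form on $\mathcal M$ is at least
$$\sup_{\nu\in D}\langle\psi,\nu\rangle\ge\langle\psi,\tilde\mu\rangle-\tfrac{5\eta}4\ge\sum_ia_i\big(c_i+\xi_i(x_i)\big)-\tfrac{5\eta}4 .$$
By the Hahn–Banach theorem, some $(I,Y')$ gives a vector within $3\eta/2$ of $(a_i,a_ix_i)_i$.

On an enlarged space there is then $I'$ with law $(a_i)$ and $\mathbb P(I\ne I')\le\eta/L$. For $\tilde Y=x_{I'}$, Hölder's inequality gives
$$\mathbb E\big|\mathbb E[Y'|\tilde Y]-\tilde Y\big|=\sum_i\big|\mathbb E[Y'\mathbf 1_{I'=i}]-a_ix_i\big|\le\tfrac{3\eta}2+2\,\mathbb E\big[|Y'|\mathbf 1_{I\ne I'}\big]\le\tfrac{7\eta}4 .$$
To conclude, take $Y$ of law $\mu$ with $\mathbb E|Y-\tilde Y|\le\eta/4$, conditionally independent of $Y'$ given $\tilde Y$. ∎

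*Proof of Theorem B.* **1 ⇒ 2.** By Theorem 2.2, it suffices to show that $\Phi$ is admissible. For (A1), let $g_R(x)=|x|^p$ if $|x|\le R$, and $g_R(x)=R^p+pR^{p-1}(|x|-R)$ otherwise. This function is convex, and $K=(2p)^{1/(p-1)}$ works.

Suppose that (A2) fails, and apply Lemma 1.2 to the pairs given by Lemma 3.1. Set
$$\Delta_n=\mathbb E\big[Z_{n+1}\,\big|\,(\mu_k,Z_k)_{k\le n}\big]-Z_n .$$
Then $\mathbb E|\Delta_n|\le2\eta_n$, and $(Z_n)$ is bounded in $L^p$ with $p>1$. Hence $Z_n-\sum_{k<n}\Delta_k$ is a uniformly integrable martingale. It converges in $L^1$ because $E$ has the RNP. So does $(Z_n)$, a contradiction.

**2 ⇒ 3.** Take $f=0$. Since $\phi$ is convex, the right-hand side of (2.1) is also coupling convex.

**3 ⇒ 4.** This is immediate.

**4 ⇒ 1.** Let $K\subset E$ be non-empty, closed, bounded and convex. Applying 4 to $\{\delta_x:x\in K\}$ shows that $K$ is dentable. Thus $E$ has the RNP.

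Now let $p=1$ and fix a unit vector $e$. Let $\mathscr C$ be the set of probability measures on $\mathbb R_+e$ with mean $e$. It is closed, bounded and coupling convex. Take $\mu=\mathcal L(Y)\in\mathscr C$, and let $I$ be uniform on $\{1,\dots,N\}$ and independent of $Y$. The variables $NY\mathbf 1_{I=j}$ have a common law $\mu_N\in\mathscr C$, and their average is $Y$. Hence $\mu\in cco(\{\mu_N\})$.

The 1-Lipschitz function $\psi_R(x)=\big||x|-R\big|-R$ satisfies $\langle\psi_R,\mu_N\rangle\ge1-2R/N$, while $\langle\psi_R,\mu\rangle\to-1$ as $R\to\infty$. So $W_1(\mu,\mu_N)>1$ for large $N$, and 4 fails with $\epsilon=1$. ∎

## 4. Horizontal martingales

### 4.1. Definition and transitions

Let $(\Omega,\mathcal A,\mathbb P)$ carry a filtration $(\mathcal F_t)_{t\in T}$. The following definition is that of [3], except that we allow $p=1$.

**Definition 4.1.** An adapted $\mathcal P_p(\mathbb R^d)$-valued process $(\mu_t)$ with $\mathbb E[M_p(\mu_t)^{1/p}]<\infty$ is a *$p$-horizontal martingale* if
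$$U(\mu_s)\le\mathbb E[U(\mu_t)|\mathcal F_s]$$
for all $s\le t$ and all continuous coupling convex $U$. A *lift* is an $\mathbb L^p$-valued martingale $(X_t)$, on an extension of the filtered space, such that $\mathcal L(X_t)=\mu_t$ a.s. for each $t$.

For $\nu$ with bounded support, put $\mathcal C(\mu,\nu)=\max\int x\cdot y\,d\gamma$, the maximum being over couplings of $\mu$ and $\nu$. This function of $\mu$ is coupling convex and $W_1$-Lipschitz.

Let $\mathcal F\subset\mathcal F'$ be $\sigma$-algebras. Let $\mu$ and $\mu'$ be random measures, measurable for $\mathcal F$ and $\mathcal F'$ respectively, with $\mathbb EM_1(\mu)+\mathbb EM_1(\mu')<\infty$. We call $(\mu,\mu')$ a *step* if
$$\mathbb E[\mathbf 1_A\mathcal C(\mu,\nu)]\le\mathbb E[\mathbf 1_A\mathcal C(\mu',\nu)]\quad\text{for all }A\in\mathcal F\text{ and all }\nu\text{ with bounded support.}\tag{4.1}$$
For a horizontal martingale, each pair $(\mu_s,\mu_t)$ with $s<t$ is a step.

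A *transition* is an $\mathcal F'\otimes$Borel measurable map $F(\omega,x,r)$, with $r\in[0,1)$, such that $F(\omega,\cdot,\cdot)$ a.s. sends $\mu(\omega)\otimes dr$ to $\mu'(\omega)$, and
$$\mathbb E\iint h(\omega,x)\cdot\big(F(\omega,x,r)-x\big)\,dr\,\mu(dx)=0\tag{4.2}$$
for all bounded $\mathcal F\otimes$Borel measurable $h$.

We shall use Prokhorov's theorem for Young measures [1] in the following form. Consider finitely many random measures with integrable first moments. The set of their random couplings is compact for the topology generated by the maps $\gamma\mapsto\mathbb E\int g(\omega,z)\gamma(dz)$, where $g$ is measurable in $\omega$, continuous in $z$, and $|g|\le C(1+|z|)$.

**Lemma 4.2.** *Every step has a transition. If $d=1$, it can be chosen monotone: for a.e. $\omega$, all the maps $F(\omega,\cdot,r)$ are non-decreasing on a common set of full $\mu(\omega)$-measure.*

*Proof.* By approximation with finitely valued random measures, $\mathbb E\,\mathcal C(\mu,\nu)\le\mathbb E\,\mathcal C(\mu',\nu)$ for every $\mathcal F$-measurable $\nu$ supported in a fixed ball.

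Let $\Gamma$ be the compact convex set of $\mathcal F'$-measurable couplings of $\mu$ and $\mu'$. For $h$ bounded, $\mathcal F$-measurable in $\omega$ and continuous in $x$, put
$$L_h(\gamma)=\mathbb E\int h(\omega,x)\cdot(y-x)\,\gamma(dx,dy),\qquad\nu=h(\omega,\cdot)_\#\mu .$$
Select measurably an optimal coupling for $\mathcal C(\mu',\nu)$ [16, Corollary 5.22], and glue it to the graph of $h$. This gives $\gamma\in\Gamma$ with
$$L_h(\gamma)\ge\mathbb E[\mathcal C(\mu',\nu)-\mathcal C(\mu,\nu)]\ge0 .$$
Since $L_h$ is linear in $h$, no hyperplane strictly separates $0$ from the compact convex set $(L_{h_1},\dots,L_{h_k})(\Gamma)\subset\mathbb R^k$. This set therefore contains $0$.

By compactness, a single $\gamma$ annihilates all the $L_h$. A monotone class argument extends this to bounded measurable $h$. We obtain $F$ by disintegrating $\gamma$ with respect to $x$ and writing the kernel as an image of Lebesgue measure.

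Now let $d=1$, and let $q,q'$ be the quantile functions of $\mu,\mu'$. Define $\bar q=\mathbb E[q'|\mathcal F]$ through a regular conditional law of $\mu'$, and let $\bar\mu=\bar q_\#\mathrm{Leb}$. Using (4.1) with $\nu=v\delta_0+(1-v)\delta_1$ and $\nu=\delta_{-1}$ gives $\int_v^1q\le\int_v^1\bar q$ for all $v$, with equality at $v=0$. Thus $\mu\le_c\bar\mu$ a.s.

Any two measures in convex order on $\mathbb R$ admit a martingale coupling whose kernel is stochastically non-decreasing on a set of full measure, and such couplings form a closed subset of $\mathcal P_1(\mathbb R^2)$ ([11]; see [2, Section 3]). The map sending such a coupling to its marginals is continuous and proper, so it has a Borel right inverse. We can therefore choose such a kernel from $\mu$ to $\bar\mu$ in an $\mathcal F$-measurable way. Let $Q(\omega,x,\cdot)$ be its quantile function, and put
$$V=\bar\mu((-\infty,Q))+r_2\,\bar\mu(\{Q\}),\qquad F=q'(\omega,V),\qquad\text{where }Q=Q(\omega,x,r_1).$$
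Under $\mu\otimes dr_1dr_2$, the variable $V$ is uniform and $\bar q(V)=Q$. Hence $F$ has law $\mu'$. Conditioning on $\mathcal F$ replaces $F$ by $Q$ in (4.2), so (4.2) holds. The map $F$ is monotone in $x$, if we allow infinite values on the null set where $V\in\{0,1\}$. Finally, we encode $(r_1,r_2)$ by one uniform variable. ∎

The additional randomness will come from $G=(\mathbb R/\mathbb Z)^J$, with $J$ countable and non-empty, equipped with its Haar measure. We say that a variable $Y$ on $\Omega\times G$ *realizes* $\mu$ if $Y(\omega,\cdot)$ has law $\mu(\omega)$ a.s.

Let $\mathcal H$ be generated by a family of coordinates not containing $u_j$. Let $Y$ be $\mathcal F\otimes\mathcal H$-measurable and realize $\mu$. Then
$$Y'=F(\omega,Y,u_j)\ \text{ realizes }\mu',\qquad\mathbb E[Y'|\mathcal F\otimes\mathcal H]=Y.\tag{4.3}$$
The first claim is clear. For the second, let $H$ be bounded and $\mathcal F\otimes\mathcal H$-measurable. Apply (4.2) to a jointly measurable density $h(\omega,\cdot)$ of $Y(\omega,\cdot)_\#(H(\omega,u)\,du)$ with respect to $\mu(\omega)$. This gives $\mathbb E[H\cdot(Y'-Y)]=0$.

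Give each $j\in J$ a real *date* $t(j)$, and set $\mathcal G_t=\mathcal F_t\otimes\sigma(u_j:t(j)\le t)$.

**Lemma 4.3.** *Assume that $\mathbb E[M_p(\mu_t)^{1/p}]<\infty$ for all $t$. If $(Z_t)$ is a $(\mathcal G_t)$-martingale and each $Z_t$ realizes $\mu_t$, then $(\mu_t)$ has a lift.*

*Proof.* Identify $G$ with $[0,1]$ as a measure space, and put
$$X_t(\omega,v)=Z_t(\omega,v+\cdot)\in\mathbb L^p .$$
This variable is $\mathcal G_t$-measurable by the theorems of Fubini and Pettis. It satisfies $\mathcal L(X_t)=\mu_t$, and so it is Bochner integrable.

For each $u$, the map $(\omega,v)\mapsto(\omega,v+u)$ preserves the measure and every $\mathcal G_t$. Hence $\mathbb E[\mathbf 1_A(X_t-X_s)(u)]=0$ for $s\le t$ and $A\in\mathcal G_s$. By Fubini's theorem, $(X_t)$ is a martingale. ∎

### 4.2. A representation on every time set

**Theorem 4.4.** *Let $T\subset\mathbb R$ be arbitrary, and let $(\mu_t)$ be adapted with $\mathbb E[M_p(\mu_t)^{1/p}]<\infty$. Then $(\mu_t)$ is a $p$-horizontal martingale if and only if $\mathbb P$ extends to $\Omega\times(\mathbb R^d)^T$ in such a way that:*

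- *the coordinate process $(Z_t)$ is a martingale for the filtration $\mathcal F_t\vee\sigma(Z_s,s\le t)$;*
- *each $Z_t$ has conditional law $\mu_t$ given $\mathcal A$.*

*Proof.* Let $(\mu_t)$ be a horizontal martingale. For finite $D\subset T$, composing transitions through (4.3) gives a martingale $(Z^D_t)_{t\in D}$ realizing $(\mu_t)_{t\in D}$.

Take an ultrafilter on the finite subsets of $T$ which contains every set $\{D:D\supset D_0\}$. For each finite $D_0$, the random laws of $(Z_t^D(\omega,\cdot))_{t\in D_0}$ converge along it to a random coupling of $(\mu_t)_{t\in D_0}$. These limits are consistent, and Kolmogorov's theorem provides the extension. The identities
$$\mathbb E[\mathbf 1_A\,g(Z_{s_1},\dots,Z_{s_k})(Z_t-Z_s)]=0,\qquad s_i\le s\le t,\ A\in\mathcal F_s,\ g\in C_b,$$
pass to the limit. Thus $Z$ is a martingale.

Conversely, let $s<t$. Disintegrating the conditional law of $(Z_s,Z_t)$ given $\mathcal F_t$ yields a transition. By (4.3) and Lemma 4.3, the pair $(\mu_s,\mu_t)$ has a lift. For $U$ continuous and coupling convex, Jensen's inequality in $\mathbb L^p$ gives
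$$U(\mu_s)\le\mathbb E[U(\mu_t)|\mathcal G_s]=\mathbb E[U(\mu_t)|\mathcal F_s].\qquad∎$$

In particular, the marginal laws of an $\mathbb R^d$-valued martingale with finite $p$-th moments form a deterministic $p$-horizontal martingale.

### 4.3. Existence of lifted martingales

**Proposition 4.5.** *If $T$ is well-ordered, every $p$-horizontal martingale has a lift.*

*Proof.* The set $T$ is countable. Take $J=T$ and $t(j)=j$. We construct the martingale required by Lemma 4.3 by transfinite induction. At $t=\min T$, realize $\mu_t$ using the coordinate $u_t$.

Suppose that $(Z_s)_{s<t}$ has been constructed. This family is uniformly integrable, because
$$\mathbb E(|Z_s|-R)_+\le\mathbb E\langle(|x|-R)_+,\mu_t\rangle .$$
It therefore has a terminal value $Z_{t-}$ in $L^1$, which is its last term if $t$ has a predecessor. Let $\mu_{t-}$ be the random measure realized by $Z_{t-}$. Then $\mathbb EW_1(\mu_s,\mu_{t-})\to0$ as $s$ increases in $T\cap(-\infty,t)$.

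It follows that (4.1) holds for $(\mu_{t-},\mu_t)$ and all $A\in\bigcup_{s<t}\mathcal F_s$. It then holds on the $\sigma$-algebra that these sets generate. Take a transition $F$ for this step and put $Z_t=F(\omega,Z_{t-},u_t)$. By (4.3), the induction continues. ∎

**Proposition 4.6.** *If $d=1$ and $T$ contains no order copy of $\mathbb Q$, every $p$-horizontal martingale has a lift.*

*Proof.* **Step 1: a modulus of continuity.** Let $\psi(x)=\sqrt{1+x^2}$, and consider the non-decreasing function $a(t)=\mathbb E\langle\psi,\mu_t\rangle$. After the strictly increasing time change $t\mapsto\arctan t+a(t)$, we may assume that $T$ is bounded from below and that $a$ is 1-Lipschitz.

If $\pi_R$ is the projection onto $[-R,R]$, then
$$\psi(y')-\psi(y)-\psi'(y)(y'-y)\ge\tfrac12\psi''(R)\,|\pi_Ry'-\pi_Ry|^2 .$$
Hence every martingale pair $(Y,Y')$ realizing $(\mu_s,\mu_t)$, with $s\le t\le\tau$, satisfies
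$$\mathbb E|Y'-Y|\le\varpi_\tau(t-s),\qquad\varpi_\tau(r):=\inf_{R>0}\Big\{\sqrt{2r/\psi''(R)}+2\,\mathbb E\langle(|x|-R)_+,\mu_\tau\rangle\Big\}.\tag{4.4}$$
The function $\varpi_\tau$ is non-decreasing and tends to $0$ at $0$. By Lemma 4.2, such pairs exist, so $\mathbb EW_1(\mu_s,\mu_t)\le\varpi_\tau(t-s)$.

**Step 2: completion of the time set.** The closure $\overline T$ is countable. Indeed, otherwise it would contain a non-empty perfect set $P$. Every open interval meeting $P$ would then be split by some point of $T$ into two open intervals meeting $P$. Iterating would embed the dyadic rationals in $T$.

Let $(\tau_n)$ be non-decreasing and cofinal in $T$. Put $S_n=\overline T\cap(-\infty,\tau_n]$ and $S=\bigcup_nS_n$. Each $S_n$ is countable and compact. By Step 1, $(\mu_t)$ extends to $S$, continuously for the complete metric $\mathbb EW_1$.

For $c\in S\setminus T$, set $\mathcal F_c=\bigvee_{t\in T,\,t<c}\mathcal F_t$ if $c$ is a limit from the left of points of $T$. Otherwise set $\mathcal F_c=\bigcap_{t\in T,\,t>c}\mathcal F_t$. The extended process has an adapted version. Passing to the limit in (4.1), as in the previous proof, shows that all pairs $(\mu_s,\mu_t)$ with $s<t$ in $S$ are steps. The inequalities used to obtain (4.4) also pass to the limit, so (4.4) remains valid on $S$.

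**Step 3: choice of grids.** Call $s<t$ *adjacent* if $S\cap(s,t)=\emptyset$. We claim that there are increasing finite sets $D_n\subset S_n$, containing $s_0=\min S$ and with union $S$, such that
$$\sum\varpi_{\tau_n}(t-s)\le1/n.\tag{4.5}$$
The sum is over the consecutive points $s<t$ of $D_n$ which are not adjacent.

To see this, let $K=\{c_1,c_2,\dots\}$ be a countable compact set and $\eta>0$. Surround each $c_i$ by an open interval, with endpoints outside $K$, whose length $r_i$ satisfies $\varpi_{\tau_n}(r_i)\le\eta2^{-i}$. Extract a minimal finite subcover, and shorten its intervals to make them disjoint. Keep the least and the greatest point of $K$ in each interval. For the resulting finite set, the sum over consecutive points not adjacent in $K$ is at most $\eta$.

Now start from $D_{n-1}$, together with $s_0$ and those of the first $n$ points of an enumeration of $S$ that lie in $S_n$. Apply the above construction to the piece of $S_n$ between each two consecutive points of this set. For $\eta$ small enough, this proves the claim.

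**Step 4: convergence.** Let $J$ consist of the pairs $s<t$ in $S$, with date $t$, and of one further index, with date $s_0$. Use this last index to realize $\mu_{s_0}$ by a variable $Z_{s_0}$. For each pair $s<t$, fix a monotone transition $F_{s,t}$. Define $Z^n$ on $D_n$ by
$$Z^n_{s_0}=Z_{s_0},\qquad Z^n_t=F_{s,t}(\omega,Z^n_s,u_{(s,t)})\quad\text{for consecutive }s<t\text{ in }D_n .$$
By (4.3), $Z^n$ is a martingale realizing $(\mu_t)_{t\in D_n}$.

Let $m>n$, and put $e(t)=\mathbb E|Z^m_t-Z^n_t|$ for $t\in D_n$. Let $s<t$ be consecutive in $D_n$. If they are adjacent, both processes use the same transition and the same coordinate between $s$ and $t$. Monotonicity and the martingale property then give
$$e(t)=\mathbb E\big[\operatorname{sgn}(Z^m_s-Z^n_s)(Z^m_t-Z^n_t)\big]=e(s).$$
If they are not adjacent, (4.4) gives $e(t)\le e(s)+2\varpi_{\tau_n}(t-s)$. By (4.5), $e\le2/n$ on $D_n$.

Thus $Z^n_t$ converges in $L^1$ for every $t\in S$. The limit is a martingale realizing $(\mu_t)$. Restrict it to $T$ and apply Lemma 4.3. ∎

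### 4.4. Deterministic martingales without a lift

The next two propositions complete the proof of Theorem C. They exclude lifts on any filtered probability space.

**Proposition 4.7.** *If $T$ contains an order copy of $\mathbb Q$, some deterministic horizontal martingale supported in $\{-1,0,1\}$ has no lift.*

*Proof.* Choose points $t_r\in T$, strictly increasing in the dyadic rational $r\in[0,1]$. Let $h(t)=\sup\{r:t_r\le t\}$, with $\sup\emptyset=0$, and put
$$\mu_t=(1-h(t))\,\delta_0+\tfrac{h(t)}2(\delta_{-1}+\delta_1).$$
These are the marginals of the martingale $\xi\mathbf 1_{U<h(t)}$, where $\xi$ is a fair sign and $U$ is an independent uniform variable.

Suppose that $X$ is a lift, and write $Y_r=X_{t_r}$. For $r<r'$, the function $Y_r(Y_r-Y_{r'})$ is non-negative, and its integral over $[0,1]$ has expectation zero. Hence $Y_{r'}=Y_r$ on $\{Y_r\ne0\}$. It follows that $\|Y_{r'}-Y_r\|_1=r'-r$ a.s.

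For bounded $g$, orthogonality of martingale increments along the dyadic grid of mesh $2^{-n}$ gives
$$\mathbb E\Big(\int_0^1g\,(Y_1-Y_0)\Big)^2\le2^{-n}\|g\|_\infty^2 .$$
Thus $Y_1=Y_0$ a.s., although $\mu_{t_1}\neq\mu_{t_0}$. ∎

**Proposition 4.8.** *If $d\ge2$ and $T$ is not well-ordered, some deterministic horizontal martingale supported in a fixed compact set has no lift.*

*Proof.* We first treat $d=2$ and $T=\{k\in\mathbb Z:k\le0\}$. We shall build marginals that force every transition, and under which two distinct states have little chance of ever merging.

**Step 1: an automaton.** For $n\ge0$, put $m_n=n+3$ and $\epsilon_n=(3/4)^{m_n}$. Let $\mathbb F_n$ be the field with $2^{m_n}$ elements, identified as a set with $\{\pm1\}^{m_n}$, and let $I_n=\mathbb F_n^3$.

Since $|I_{n+1}|\le|\mathbb F_n|^4$, we can assign distinct quadruples $(a,b,c,e)\in\mathbb F_n^4$ to the elements $i\in I_{n+1}$. Define
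$$H_n(i,z)=(z,\ a+bz,\ c+ez)\in I_n,\qquad z\in\mathbb F_n .$$
The first coordinate of $H_n(i,z)$ determines $z$. Moreover, distinct lines meet at most once, so
$$\text{for }i\ne i',\text{ at most one }z\text{ satisfies }H_n(i,z)\in H_n(i',\mathbb F_n).\tag{4.6}$$

Let $k_0=0$ and $k_{n+1}=k_n-m_n$. Define state sets by $\Sigma_0=I_0$ and
$$\Sigma_{k_{n+1}+j}=I_{n+1}\times\{\pm1\}^j,\qquad0\le j<m_n .$$
Let $\theta_k:\Sigma_k\times\{\pm1\}\to\Sigma_{k+1}$ be the map which appends the sign to the current word, and then applies $H_n$ if the word has reached length $m_n$. We identify each $\Sigma_k$ with a finite subset of $[2^{k-1},2^k]$.

**Step 2: the marginals.** Consider a process $(w_k)_{k\le0}$ with $|w_k|\in\Sigma_k$ and
$$|w_{k+1}|=\theta_k(|w_k|,\operatorname{sgn}w_k),\qquad\mathbb E[w_{k+1}\,|\,\text{past up to time }k]=w_{k-1}.\tag{4.7}$$
These relations say that $w_{k+1}$ is positive with conditional probability
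$$\tfrac12\big(1+w_{k-1}/|w_{k+1}|\big)\in\big[\tfrac14,\tfrac34\big].$$
Such a process exists. Indeed, start it at time $-N$ and take a limit point of the laws as $N\to\infty$, which is possible because all state sets are finite.

Put $Z_k=(w_k,w_{k-1})$ for even $k$, and $Z_k=(w_{k-1},w_k)$ for odd $k$. Then $Z$ is a bounded martingale. Let $\mu_k$ be the law of $Z_k$. We have
$$|w_{k_n}|=H_n\big(|w_{k_{n+1}}|,\ (\operatorname{sgn}w_k)_{k_{n+1}\le k<k_n}\big).\tag{4.8}$$
In particular, $|w_{k_n}|$ takes each of its values with probability at most $\epsilon_n$.

**Step 3: the structure of a lift.** Let $X$ be a lift of $(\mu_k)$. We may use its natural filtration $(\mathcal G_k)$, which is countably generated, and choose jointly measurable versions $X_k(\omega,s)$, $s\in[0,1]$. Testing against countable generating algebras shows that $X(\cdot,s)$ is a $(\mathcal G_k)$-martingale for a.e. $s$.

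Let $W_k$ be the coordinate of $X_k$ corresponding to $w_k$, and let $W'_k$ be the other one. The pair $(W_{k-1},W'_k)$ is a martingale whose two terms have the same second moment on $\Omega\times[0,1]$. Hence $W'_k=W_{k-1}$ a.e. Together with $\mathcal L(X_k)=\mu_k$, this shows that for a.e. $s$ the process $W(\cdot,s)$ satisfies (4.7) with respect to $(\mathcal G_k)$. It therefore satisfies (4.8) as well.

Put $\ell_n(s)=|W_{k_n}(\cdot,s)|$. By (4.7), $\ell_{n+1}(s)$ is $\mathcal G_{k_{n+1}-1}$-measurable. Given this $\sigma$-algebra, the word of signs in (4.8) takes each value with probability at most $\epsilon_n$. Hence (4.6) gives, for a.e. $(s,s')$,
$$\mathbb P\big(\ell_{n+1}(s)\ne\ell_{n+1}(s'),\ \ell_n(s)=\ell_n(s')\big)\le\epsilon_n.\tag{4.9}$$

**Step 4: the contradiction.** Fix $N$ with $\sum_{n\ge N}\epsilon_n\le1/4$. The $\mathcal G_0$-measurable $I_N$-valued variables form a separable space for the distance $\mathbb P(\ell\ne\ell')$. Covering it by countably many balls of radius $1/8$, we find a set $A\subset[0,1]$ of positive measure such that
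$$\mathbb P(\ell_N(s)=\ell_N(s'))\ge3/4\qquad\text{for all }s,s'\in A .$$
By (4.9), $\mathbb P(\ell_n(s)=\ell_n(s'))\ge1/2$ for all $n\ge N$ and a.e. $(s,s')\in A^2$.

On the other hand, $\mathcal L(X_{k_n})=\mu_{k_n}$ a.s. The last observation of Step 2 therefore gives
$$\tfrac12\mathrm{Leb}(A)^2\le\iint\mathbb P(\ell_n(s)=\ell_n(s'))\,ds\,ds'=\mathbb E\sum_{i\in I_n}\mathrm{Leb}\{s:\ell_n(s)=i\}^2\le\epsilon_n .$$
This is impossible for large $n$.

**Step 5: general $T$ and $d$.** Choose $t_0>t_{-1}>t_{-2}>\cdots$ in $T$. Set $\tilde Z_t=Z_k$, where $k$ is the largest index with $t_k\le t$. If there is no such index, set $\tilde Z_t=0$. Since $Z_k\to0$ uniformly as $k\to-\infty$, the process $\tilde Z$ is a bounded martingale in $\mathbb R^2\subset\mathbb R^d$. Its marginals form a horizontal martingale by Theorem 4.4. Any lift of them would restrict to a lift of $(\mu_k)$. ∎
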